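\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\cl}{\operatorname{curl}}
\newcommand{\B}{\mathbb B}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\Hc}{\check H^1}
\newcommand{\G}{\mathcal G_{LD}^{\eps,s}}

\title{The First Critical Field and the Location of Vortices in the Lawrence-Doniach Model for Layered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the Lawrence-Doniach energy in a bounded cylinder, with interlayer distance $s$, Ginzburg-Landau parameter $1/\eps$, and a perpendicular applied field of order $|\ln\eps|$. We determine the field $H_{c_1}$ at which an order parameter first vanishes, with an error $O(1/s)$. When $s|\ln\eps|\to\infty$, we show that every vortex of a minimizer approaches the coincidence set of the limiting obstacle problem. For a circular cylinder with $|\ln s|\ll|\ln\eps|\ll s^{-2}$, we find the second term of $H_{c_1}$ with its exact constant. Its order is the square root of $|\ln\eps|\ln\frac1{s^2|\ln\eps|}$, and the first vortices form short stacks attached to the end faces.
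\end{abstract}

\section{Introduction}

The subject of this paper is the onset of vortices in the Lawrence-Doniach model \cite{LD}, whose energy is \eqref{LD} below. The model represents a strongly anisotropic superconductor, such as a cuprate, by a stack of planar superconductors that interact through the magnetic field and through Josephson tunneling. Its vortices are points in the layers, known as pancakes. A column of pancakes may stop inside the sample and hand its flux to a Josephson string lying between two layers. We ask at which applied field the first pancake enters a minimizer, and where the pancakes are. For a bounded sample, the answers available so far concern only the mean vortex density.

\subsection{The energy functional}

Let $\Omega\subset\R^2$ be bounded, smooth and simply connected, let $D=\Omega\times(0,L)$, and let $s=L/N$ with $N\ge1$ an integer. In the applied field $h\vec e_3$, $h=h_{ex}\geq0$, the energy of order parameters $u_n\in H^1(\Omega;\mathbb C)$ and a magnetic potential $\vec A\in H^1_{loc}(\R^3;\R^3)$ is
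\begin{equation}\label{LD}
\begin{split}
\G(\{u_n\},\vec A)={}&s\sum_{n=0}^N\int_\Omega\Big[\frac12|\nabla u_n-\imath\hat A_nu_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\Big]\\
&+s\sum_{n=0}^{N-1}\int_\Omega\frac{\big|u_{n+1}-u_ne^{\imath\int_{ns}^{(n+1)s}A^3dx_3}\big|^2}{2\lambda^2s^2}+\frac12\int_{\R^3}|\nabla\times\vec A-h\vec e_3|^2 .
\end{split}
\end{equation}
Here $\lambda>0$, $\hat A=(A^1,A^2)$, and $\hat A_n$ is the trace of $\hat A$ at height $ns$. We write $\hat x=(x_1,x_2)$, $j(u)=(\imath u,\nabla u)$, and
\[
\La=|\ln\eps|,\qquad K=1+\frac{2}{\lambda s}.
\]
Let $\vec a=\frac12(-x_2,x_1,0)$. Let $\Hc$ be the completion of $C_c^\infty(\R^3;\R^3)$ in the norm $\|\nabla\vec B\|_{L^2(\R^3)}$, and $\mathcal H$ its subspace of divergence-free fields. Minimizers of \eqref{LD} exist \cite{CDG}. By \cite{BK}, they satisfy $|u_n|\le1$, and after a change of gauge $\vec A-h\vec a\in\mathcal H$. We always take minimizers in this gauge.

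We say that $u_n$ \emph{has a vortex} if it has nonzero degree on the boundary of some closed disc in $\Omega$. The first critical field is
\[
H_{c_1}=\inf\{h\ge0:\ \text{for some minimizer, some $u_n$ has a zero in }\overline\Omega\}.
\]
Thus $H_{c_1}$ refers to pancakes, and not to Josephson strings, along which no $u_n$ needs to vanish.

For the planar Ginzburg-Landau energy, minimizers are known to be free of vortices below a field determined up to $O(1)$ \cite{SS0,SS3,SS}. Above that field their vortex density solves an obstacle problem \cite{SS1,JS}. In three dimensions, the threshold for a nonzero vortex density was found in \cite{BJOS}. The absence of vortices below it was proved by Rom\'an \cite{R} and refined in \cite{RSS}.

For the Lawrence-Doniach energy, Alama, Bronsard and Sandier \cite{ABS,ABS2} treated periodic configurations, and Bauman and Peng \cite{BP} treated $\La\ll h\ll\eps^{-2}$. The starting point of this paper is the work of Peng \cite{P}, who assumed that
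\begin{equation}\label{peng}
\lambda\text{ is fixed},\qquad \eps,s\to0,\qquad s\La\to\infty,\qquad h/\La\to h_0\in[0,\infty),
\end{equation}
and proved that $\La^{-2}\G$ $\Gamma$-converges to
\[
\mathcal G_{h_0}(v,\vec A)=\tfrac12\big[\|v-\hat A\|_{L^2(D)}^2+|\cl v|(D)+\|\nabla\times\vec A-h_0\vec e_3\|_{L^2(\R^3)}^2\big],
\]
where $v\in L^2(D;\R^2)$ and $\cl v=\partial_1v^2-\partial_2v^1$. This strictly convex functional has a unique minimizer $(v_0,\vec A_0)$ with $\vec A_0-h_0\vec a\in\mathcal H$, and by \cite[Theorem 1]{P} minimizers of \eqref{LD} satisfy
\begin{equation}\label{convA}
(\vec A-h\vec a)/\La\rightharpoonup\vec A_0-h_0\vec a\quad\text{in }\Hc .
\end{equation}
Peng raised the problem of determining $H_{c_1}$. Contreras and Peng \cite{CP} then found the value of $h_0$ at which $\cl v_0$ ceases to vanish. This gives an upper bound for $H_{c_1}$ as defined above. It gives no lower bound, because the limit does not detect a family of $o(\La/s)$ pancakes.

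\subsection{Statement of the main results}

For $\vec B\in H^1_{loc}(\R^3;\R^3)$ and $z\in[0,L]$, let $\xi[\vec B](\cdot,z)\in H_0^1(\Omega)$ solve $-\Delta\xi=\cl\hat B(\cdot,z)$. Define
\[
Q_s(\vec A)=\frac s2\sum_{n=0}^N\int_\Omega|\nabla\xi[\vec A](\cdot,ns)|^2+\frac12\int_{\R^3}|\nabla\times\vec A-\vec e_3|^2 ,
\]
and define $Q_0$ by replacing $s\sum_n$ with $\int_0^Ldz$. Let $\vec A_*^s$ and $\vec A_*$ be their unique minimizers in $\vec a+\mathcal H$. These are the Meissner potentials of uncoupled layers. We put
\[
\psi^s=\xi[\vec A^s_*],\qquad\psi=\xi[\vec A_*],\qquad m_s=\max_n\|\psi^s(\cdot,ns)\|_{L^\infty(\Omega)},\qquad m=\max_{\overline D}|\psi| .
\]
We will see that $m_s\ge c>0$ and $m_s=m+O(s)$. The threshold found in \cite{CP} is $h_0=1/(2m)$.

\begin{thm}\label{T1}
Given $M>0$, there are $C,\eps_0>0$, depending only on $\Omega$, $L$ and $M$, with the following property. Let $\eps<\eps_0$, $K\le\La$ and $h\le M\La$, and let $(\{u_n\},\vec A)$ be a minimizer of $\G$.
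\begin{enumerate}
\item[(i)] If $2m_sh\le\La-CK$, then $|u_n|\ge\frac12$ in $\overline\Omega$ for every $n$.
\item[(ii)] If $2m_sh\ge\La+CK$, then some $u_n$ has a vortex.
\end{enumerate}
In particular, whenever $K/\La$ is small enough,
\[
H_{c_1}=\frac{|\ln\eps|}{2m_s}+O\Big(1+\frac1{\lambda s}\Big).
\]
\end{thm}

Under \eqref{peng} we obtain $H_{c_1}\sim\La/(2m)$, so the mean-field threshold is the true one. For a fixed number of layers and fixed $\lambda$, the error is $O(1)$.

The next result locates all the vortices, for every $h_0$. Let $\xi_0=\xi[\vec A_0]$. For $z\in[0,L]$, let $\Psi(\cdot,z)$ minimize $\int_\Omega|\nabla(\Psi-\xi_0(\cdot,z))|^2$ over $\{\Psi\in H_0^1(\Omega):|\Psi|\le\frac12\}$. The function $\Psi$ is continuous on $\overline D$ (see Section \ref{s5}). Set
\[
\mu_z=\Delta(\Psi-\xi_0)(\cdot,z),\qquad\Sigma=\{x\in\overline D:|\Psi(x)|=\tfrac12\}.
\]

\begin{thm}\label{T2}
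Assume \eqref{peng}, and let $(\{u_n\},\vec A)$ be minimizers of $\G$.
\begin{enumerate}
\item[(i)] For any choice of layers $n$ with $ns\to z$, we have $\La^{-1}\cl j(u_n)\to\mu_z$ in the sense of distributions, and every point of $\operatorname{supp}\mu_z$ is a limit of zeros of $u_n$.
\item[(ii)] $|u_n(\hat x)|\to1$ uniformly for $(\hat x,ns)$ in compact subsets of $\overline D\setminus\Sigma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
For every neighborhood $O$ of $\{|\psi|=m\}$ there is $\delta>0$ such that, if \eqref{peng} holds with $h_0<\frac1{2m}+\delta$, then for small $\eps$ all zeros of minimizers lie in $O$.
\end{cor}

Now let $\Omega$ be the disc of radius $R$ centered at $0$. We show in the appendix that $|\psi|$ attains its maximum only at the centers of the two end faces, and that
\[
\beta:=-\partial_3\psi(0,0,0)/m>0 .
\]
By Corollary \ref{C1}, there is then an interval of fields above $H_{c_1}$, with length of order $\La$, in which the middle of the sample contains no vortex at all. In this geometry we can go far beyond the condition $s\La\to\infty$, and we can compute the next term of $H_{c_1}$. Define
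\[
\ell=\Big(\frac{R}{\beta\lambda\La}\,\ln\frac1{s^2\La}\Big)^{1/2},\qquad y_n=\frac{\min(ns,L-ns)}{\ell}.
\]
Proposition \ref{balls} below encloses the zeros of $u_n$ at distance more than $\eps$ from $\partial\Omega$ in disjoint discs of total radius $s^{30}$. Let $a_{n,i}$ and $d_{n,i}$ be their centers and degrees, and let $\DD=\sum_{n,i}|d_{n,i}|$.

\begin{thm}\label{T3}
Let $\Omega$ be the disc of radius $R$, fix $\lambda$, and let $\eps,s\to0$ with
\begin{equation}\label{reg}
s^2|\ln\eps|\to0,\qquad |\ln s|/|\ln\eps|\to0 .
\end{equation}
Then
\begin{equation}\label{second}
H_{c_1}=\frac{|\ln\eps|}{2m}+\frac{1+o(1)}{2m}\sqrt{\frac{\beta R}{\lambda}\,|\ln\eps|\,\ln\frac1{s^2|\ln\eps|}}\ .
\end{equation}
More precisely, let $h=\frac\La{2m}(1+\tau\beta\ell)\le M\La$ with $M$ fixed, and consider minimizers of $\G$.
\begin{enumerate}
\item[(i)] If $\limsup\tau<1$, then eventually $|u_n|\ge\frac12$ in $\overline\Omega$ for every $n$.
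\item[(ii)] If $\liminf\tau>1$, then eventually some $u_n$ has a vortex.
\item[(iii)] If $\tau\to1$ and the minimizers have zeros, then $\DD\to\infty$ and
\[
\frac1\DD\sum_{n,i}d_{n,i}\,\delta_{(a_{n,i},y_n)}\longrightarrow\delta_0\otimes\mathbf 1_{[0,1]}(y)\,dy\quad\text{narrowly.}
\]
\end{enumerate}
\end{thm}

Thus the first pancakes appear in large number, near the axis, and they fill a depth $\ell$ below the end faces uniformly, where $s\ll\ell\ll1$. The second term in \eqref{second} is the price of the Josephson string that joins the bottom of such a stack to the lateral boundary. (Incomplete stacks have been discussed in the physics literature; see \cite{MKC}.)

For the disc, Theorems \ref{T1} and \ref{T3} together give $H_{c_1}\sim\La/(2m)$ whenever $s\to0$ and $|\ln s|\ll\La$. By a diagonal argument, \eqref{second} also shows that $H_{c_1}-\La/(2m_s)$ has exact order $1/s$ when $s^2\La$ is a small constant. Hence the error in Theorem \ref{T1} cannot be improved in general. We do not treat non-circular cross-sections with $\lambda s\La$ bounded, nor spacings $s$ comparable to a power of $\eps$.

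The difficulty in Theorems \ref{T1} and \ref{T2} is that one pancake has energy of order $s\La$, while the Josephson term can be of order $s^{-2}$. The phases of the Meissner state in adjacent layers need not be aligned, so the usual comparison with that state is too crude. We compare the minimizer with a modification of itself instead. Lemma \ref{surgery} removes or inserts vortices in one layer while changing the order parameter, on average, only in thin strips. It averages over the position of a branch cut, a device that D\'avila and Ignat \cite{DI} used to lift $BV$ maps. Here the averaging makes the interaction with the unknown background current vanish exactly.

Our lower bounds rest on the vortex balls of Jerrard and Sandier \cite{J,Sa} and the Jacobian estimate of Jerrard and Soner \cite{JS1}. The use of several ball sizes and of vortex repulsion in Lemma \ref{sharp} follows \cite{SS3}, and the energy splittings follow \cite{SS,R}. For Theorem \ref{T3} we slice the sample by coaxial cylinders and calibrate the strings on each of them. The analogy between a string and a Ginzburg-Landau vortex with core size $s$ was established in the periodic setting in \cite{ABS}.

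\subsection{Outline of the paper}

Section \ref{s2} collects preliminary estimates. In Section \ref{s3} we decide when a single layer contains a vortex, and in Section \ref{s4} we deduce Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{C1} are proved in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}. The appendix describes the Meissner potential of a circular cylinder.

\section{Preliminaries}\label{s2}

From now on $h\le M\La$ and $\eps$ is small. Constants may depend on $\Omega,L,M$, and in Sections \ref{s5} and \ref{s6} on $\lambda$. We write $\|\cdot\|_p$ for planar $L^p$ norms, $\B(x,r)$ for discs, and $\np=(-\partial_2,\partial_1)$. Let
\[
e(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\eps^2},\qquad E(u)=\int_\Omega e(u),\qquad F_\xi(u)=E(u)+\int_\Omega\np\xi\cdot j(u).
\]
Let $\UU=\{u\in W^{1,4}(\Omega;\mathbb C):|u|\le1\}$ and $Tu=u/\max(|u|,\frac12)$. If $|u|\le1$, then
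\begin{equation}\label{pot}
\|1-|u|^2\|_p\le(4\eps^2E(u))^{1/p}\qquad(p\ge2).
\end{equation}
For $\vec B\in\Hc$ and $z\in[0,L]$ we have the orthogonal decomposition $\hat B(\cdot,z)=\nabla\phi-\np\xi$ in $\Omega$, with $\xi=\xi[\vec B](\cdot,z)$. Elliptic estimates and the trace theorem give
\begin{equation}\label{trace}
\|\xi\|_\infty+\|\nabla\xi\|_4+\|\nabla\phi\|_4\le C\|\hat B(\cdot,z)\|_4\le C\|\vec B\|_{\Hc}.
\end{equation}

\begin{lemma}\label{meissner}
We have $\|\vec A_*^s-\vec A_*\|_{\Hc}+\|\psi^s-\psi\|_{L^\infty(D)}+|m_s-m|\le Cs$ and $\inf_sm_s>0$.
\end{lemma}

\begin{proof}
Let $f(z)=\int_\Omega\nabla\xi[\vec A]\cdot\nabla\xi[\vec B]$ at height $z$, and put $\mathfrak b_s(\vec A,\vec B)=s\sum_nf(ns)$ and $\mathfrak b_0(\vec A,\vec B)=\int_0^Lf$. Then
\[
|\mathfrak b_s-\mathfrak b_0|(\vec A,\vec B)\le Cs\|f\|_{W^{1,1}(0,L)}\le Cs\|\vec A\|_{H^1(D)}\|\vec B\|_{H^1(D)}.
\]
Since $\xi[\cdot]$ vanishes on gradients, the Euler-Lagrange equation is
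\begin{equation}\label{EL}
(\vec A_*^s-\vec a,\vec B)_{\Hc}+\mathfrak b_s(\vec A_*^s,\vec B)=0\quad\text{for all }\vec B\in\Hc,
\end{equation}
and likewise for $\vec A_*$ with $\mathfrak b_0$. Subtracting the two equations with $\vec B=\vec A^s_*-\vec A_*$ gives $\|\vec B\|_{\Hc}\le Cs$, and \eqref{trace} bounds $\psi^s-\psi$. The equation for $\vec A_*$ reads
\begin{equation}\label{EL0}
-\Delta(\vec A_*-\vec a)=(\np\psi,0)\mathbf 1_D\quad\text{in }\R^3.
\end{equation}
Hence $\vec A_*\in W^{2,4}_{loc}\subset C^1$, $\psi$ is Lipschitz in $z$, and $|m_s-m|\le Cs$. If $m_s=0$, then \eqref{EL} gives $\vec A_*^s=\vec a$ and so $-\Delta\psi^s=1$, a contradiction. Similarly $m>0$.
\end{proof}

Given a minimizer, we use the notation
\[
\vec B=\vec A-h\vec A_*^s,\qquad\xi_n=\xi[\vec A](\cdot,ns),\qquad\hat A_n=\nabla\phi_n-\np\xi_n,\qquad u_n^\circ=u_ne^{-\imath\phi_n}.
\]

\begin{lemma}\label{layer}
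Let $K\le1/\eps$. Then $\|\vec B\|_{\Hc}\le C\La$. Each pair $(u,\xi)=(u_n^\circ,\xi_n)$ satisfies $u\in\UU$ and
\begin{equation}\label{apriori}
\|\nabla\xi\|_4\le C\La,\qquad E(u)\le C(\La^2+K^2),\qquad|u(x)-u(y)|\le C(|x-y|/\eps)^{1/2}.
\end{equation}
If $K\le\La$, then for all $\tilde u\in H^1(\Omega;\mathbb C)$ with $|\tilde u|\le1$,
\begin{equation}\label{quasi}
F_\xi(u)\le F_\xi(\tilde u)+K^2\|\tilde u-u\|_1+C\eps\La^3 .
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $(\{1\},h\vec a)$ gives $\|\vec A-h\vec a\|_{\Hc}\le Ch$, which bounds $\vec B$ and $\nabla\xi$. With the other unknowns frozen, $u$ minimizes
\[
\int_\Omega\Big[\frac12|\nabla u+\imath\np\xi\,u|^2+\frac{(1-|u|^2)^2}{4\eps^2}+W(x,u)\Big]=F_\xi(u)+\int_\Omega\Big[\frac12|u|^2|\nabla\xi|^2+W(x,u)\Big].
\]
Here $W$ is the sum of at most two Josephson terms. On $\{|u|\le1\}$, both $W$ and its Lipschitz constant in $u$ are at most $K^2$. Comparison with $1$ bounds $E(u)$. Comparison with $\tilde u$ gives \eqref{quasi}, because $\int(1-|u|^2)|\nabla\xi|^2\le C\eps\La^3$ by \eqref{pot}.

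The map $u$ solves $-\Delta u=2\imath\np\xi\cdot\nabla u-|\nabla\xi|^2u+f$ with the Neumann condition and $|f|\le2\eps^{-2}$. Dilate by $1/\eps$. Then $f$ becomes bounded, and the coefficient $\np\xi$ has $L^4$ norm at most $C\eps^{1/2}\La$. Caccioppoli's inequality bounds $\nabla u$ in $L^2$ on the intersection of the dilated domain with any unit disc. The right side is therefore locally bounded in $L^{4/3}$, and $u$ is locally bounded in $W^{2,4/3}\subset W^{1,4}\subset C^{0,1/2}$, up to the boundary.
\end{proof}

The H\"older bound in \eqref{apriori} implies, for $x\in\overline\Omega$ and $0<t\le1$, that
\begin{equation}\label{clear}
|u(x)|\le1-t\quad\Longrightarrow\quad\eps^{-2}\int_{\Omega\cap\B(x,\eps)}(1-|u|^2)^2\ge ct^6 .
\end{equation}

In the next two statements $\omega$ is a fixed bounded planar domain, $\omega_\eps$ is the set of its points at distance more than $\eps$ from $\partial\omega$, the map $u\in H^1(\omega;\mathbb C)$ is continuous with $|u|\le1$, and $E=\int_\omega e(u)$.

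\begin{proposition}[{\cite[Theorem 4.1]{SS}}]\label{balls}
Suppose $E\le\eps^{-1/2}$. For each $r\in(\eps^{1/4},1)$ there are finitely many disjoint closed discs $\B_i$, with centers $a_i$ and total radius $r$, that cover $\{x\in\omega_\eps:|u|\le\frac34\}$ and have the following property. Let $d_i=\deg(u,\partial\B_i)$ if $\B_i\subset\omega_\eps$, and $d_i=0$ otherwise. Let $\DD=\sum|d_i|$ and $V=\omega\cap\bigcup\B_i$. Then
\[
\DD\le\frac{CE}\La,\qquad\text{and}\qquad\int_Ve(u)\ge\pi\DD\Big(\ln\frac r{\DD\eps}-C\Big)\quad\text{if }\DD\neq0 .
\]
If $r'<r$, each disc of the family for $r'$ lies in a disc of the family for $r$.
\end{proposition}

We write $\mu=2\pi\sum d_i\delta_{a_i}$. We need a form of the Jacobian estimate whose error is linear in $E$ for Lipschitz test functions.

\begin{lemma}\label{jac}
Let $3\le q\le\infty$, and let $\phi\in W^{1,q}(\R^2)$ vanish outside $\omega$. In the setting of Proposition \ref{balls},
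\begin{equation}\label{jac1}
\Big|\int_\omega\np\phi\cdot j(u)+\int\phi\,d\mu\Big|\le Cr^{1/3}\|\nabla\phi\|_q\,(E+E^{1-1/q}).
\end{equation}
For any $k\ge1$ and $\eps<\eps_0(k,\omega)$, with no restriction on $E$,
\begin{equation}\label{jac2}
\Big|\int_\omega\np\phi\cdot j(u)\Big|\le\frac{2\|\phi\|_\infty}{\La-C_k\ln\La}\,E+\La^{-k}\|\nabla\phi\|_q\,(E+E^{1-1/q}).
\end{equation}
\end{lemma}

\begin{proof}
We have $|j(u)-j(Tu)|\le2(1-|u|^2)|\nabla u|$. By \eqref{pot}, replacing $u$ with $Tu$ changes the left side of \eqref{jac1} by at most $C\eps^{1/3}\|\nabla\phi\|_qE^{1-1/q}$. Next, $\int\np\phi\cdot j(Tu)=-\int\phi\cl j(Tu)$. The function $\cl j(Tu)=2\det\nabla Tu$ vanishes a.e. in $\{|u|\ge\frac12\}$, has $L^1$ norm at most $CE$, and has integral $2\pi d_i$ over each $\B_i\subset\omega_\eps$. The rest of its support lies within $3r$ of $\partial\omega$. Now \eqref{jac1} follows from Morrey's inequality.

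If $E\ge\La^{2k+2}$, then \eqref{jac2} follows from $\|j(u)\|_2\le\sqrt{2E}\leq2\La^{-k-1}E$. Otherwise take $r=\La^{-3k-3}$ in \eqref{jac1} and use $E\ge\pi\DD(\La-C_k\ln\La)$.
\end{proof}

\section{Estimates on a single layer}\label{s3}

In this section $K\le\La$, and $(u,\xi)=(u_n^\circ,\xi_n)$ is one layer of a minimizer. Our goal is the following criterion.

\begin{theorem}\label{single}
There is a constant $C_1$ such that
\begin{enumerate}
\item[(a)] if $2\|\xi\|_\infty\le\La-C_1K$, then $|u|\ge\frac12$ in $\overline\Omega$;
\item[(b)] if $2\|\xi\|_\infty\ge\La+C_1K$, then $u$ has a vortex.
\end{enumerate}
\end{theorem}

\subsection{The lower bound}

Call $v\in\UU$ \emph{almost solenoidal} if $\|j(v)-\np\zeta\|_{3/2}\le\eps^{1/4}$ for some $\zeta\in H^1_0(\Omega)$. By elliptic duality, $\|\nabla\zeta\|_{3/2}$ is controlled by the supremum of $\int\np\phi\cdot\np\zeta$ over $\phi\in W_0^{1,3}$ with $\|\nabla\phi\|_3\le1$. Hence \eqref{jac2} shows that such maps satisfy
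\begin{equation}\label{sol}
\|j(v)\|_{3/2}\le CE(v)/\La+\La^{-5}.
\end{equation}
Write $j(u)=\nabla\chi+\np\zeta$ with $\zeta\in H_0^1$, and call $v=ue^{-\imath\chi}$ the \emph{vortex part} of $u$. Since $j(v)=\np\zeta+(1-|u|^2)\nabla\chi$, it is almost solenoidal by \eqref{pot}. Moreover $E(v)=E(u)-\|\nabla\chi\|_2^2+\frac12\int|u|^2|\nabla\chi|^2$ and $\int\np\xi\cdot\nabla\chi=0$. Therefore
\begin{equation}\label{vpart}
E(u)\ge E(v)+\tfrac12\|\nabla\chi\|_2^2,\qquad F_\xi(u)\ge F_\xi(v)+\tfrac12\|\nabla\chi\|_2^2-\eps^{1/5}.
\end{equation}

\begin{lemma}\label{sharp}
Given $M',\delta>0$, there are $c,C>0$ such that the following holds for small $\eps$. Let $v$ be almost solenoidal with $E(v)\le M'\La^2$. Let $\phi,\eta\in W_0^{1,4}(\Omega)$ with $\|\nabla\phi\|_4\le M'\La$ and $\gamma:=\La-2\|\phi\|_\infty\ge0$. Then
\begin{equation}\label{sharp1}
F_{\phi+\eta}(v)+\tfrac12\|\nabla\eta\|_2^2+\delta\|\nabla\eta\|_4^2\ge(c\gamma-C)\frac{E(v)}\La-\La^{-2}.
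\end{equation}
\end{lemma}

\begin{proof}
Put $j=j(v)$, $X=E(v)/\La$ and $P=|\int\np\phi\cdot j|$. Since $e(v)\ge\frac12|j|^2$, there is $\delta_1=\delta_1(\delta,\Omega)>0$ such that, for every measurable $O\subset\Omega$,
\begin{equation}\label{absorb}
\int_O\big[e(v)+\np\eta\cdot j\big]+\frac12\|\nabla\eta\|_2^2+\frac\delta2\|\nabla\eta\|_4^2\ge2\delta_1\int_Oe(v).
\end{equation}
If $P\le\delta_1\La X+\La^{-2}$, we take $O=\Omega$ and are done, because $\gamma\le\La$. So assume the opposite inequality.

\emph{Step 1. Discs of many sizes.} Let $\rho>0$ be a small constant, to be chosen. Let $r_k=\rho^24^{-k}$ for $0\le k\le\bar k$, where $\bar k$ is the first index with $r_{\bar k}\le\La^{-18}$. Proposition \ref{balls} gives nested families with data $V_k,\DD_k,\mu_k$, and $\DD_0\le\dots\le\DD_{\bar k}\le CX$. By \eqref{jac1}, the quantity $P_0=|\int\phi\,d\mu_{\bar k}|$ satisfies $|P-P_0|\le\La^{-2}$. Hence $P_0>\delta_1\La X$. In particular $\DD_{\bar k}\ge1$, so $X\ge c$, and \eqref{sol} gives $\|j\|_{3/2}\le CX$.

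View $\mu_{\bar k}/2\pi$ as a sum of $\DD_{\bar k}$ signed unit charges. In passing from level $k+1$ to level $k$, discard all charges in those discs of level $k$ that are not contained in $\Omega_\eps$. In each other disc, discard pairs of opposite charges until one sign remains. Exactly $\DD_{k+1}-\DD_k$ charges are discarded. By Morrey's inequality, each discarded pair or boundary charge contributes at most $C\La r_k^{1/2}$ to $P_0$. With $S=\sum_{k<\bar k}2^{-k}(\DD_{k+1}-\DD_k)$, we get for small $\rho$
\begin{equation}\label{gain}
\delta_1\La X<P_0\le2\pi\|\phi\|_\infty\DD_0+C\rho\La S\le\pi(\La-\gamma)\DD_0+\tfrac12\La S .
\end{equation}
In particular $\DD_0+S\ge cX$. On the other hand, $V_k\subset V_0$, so for each $k$
\[
\int_{V_0}e(v)\ge\pi\DD_0\big(\La-|\ln r_k|-\ln\DD_{\bar k}-C\big)+\frac\pi2\La(\DD_k-\DD_0).
\]
Average this with the weights $2^{-k}$ for $1\le k<\bar k$ and $2^{1-\bar k}$ for $k=\bar k$. The average of $\DD_k-\DD_0$ is $S$, and that of $|\ln r_k|$ is at most $C_\rho$. Subtracting \eqref{gain}, we find
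\begin{equation}\label{inside}
\int_{V_0}e(v)-P_0\ge\pi\gamma\DD_0+\La S-C_\rho X(1+\ln_+X)\ge c\gamma X-C_\rho X(1+\ln_+X).
\end{equation}

\emph{Step 2. The energy outside the discs.} Since $|V_0|\le\pi\rho^4$, H\"older's inequality gives $\|j\|_{L^{4/3}(V_0)}\le C\rho^{1/3}X$. For small $\rho$ it follows that $|\int_{\Omega\setminus V_0}\np\phi\cdot j|\ge\frac12\delta_1\La X$. Hence $\int_{\Omega\setminus V_0}e(v)\ge c_1X^2$, with $c_1>0$ independent of $\rho$. Also,
\[
\int_{V_0}\np\eta\cdot j+\frac\delta2\|\nabla\eta\|_4^2\ge-C\rho^{2/3}X^2 .
\]
Add this to \eqref{inside} and to \eqref{absorb} with $O=\Omega\setminus V_0$, and fix $\rho$ so that $C\rho^{2/3}\le\delta_1c_1$. The left side of \eqref{sharp1} is then at least
\[
c\gamma X-CX(1+\ln_+X)+\delta_1c_1X^2-\La^{-2}\ge(c\gamma-C)X-\La^{-2}.\qedhere
\]
\end{proof}

\subsection{Construction of competitors}

The next lemma says that a factor $v$ can be removed from $u$ at a Josephson cost of at most $CK\|j(v)\|_1$, whatever the remaining factor is.

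\begin{lemma}\label{surgery}
Let $v,w\in\UU$ with $E(v)\le\La^{50}$. Then
\[
F_\xi(u)\le F_\xi(w)+CK\|j(v)\|_1+K^2\|u-vw\|_1+\eps^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathbb E$ denote the average over $t\in[0,2\pi]$. For $|p|\le1$ put $b_t(p)=|p|\operatorname{Arg}(e^{-\imath t}p)$, where $\operatorname{Arg}\in(-\pi,\pi]$ and $b_t(0)=0$. Then
\begin{equation}\label{cut}
|b_t|\le\pi,\qquad\mathbb E\,b_t(p)=0,\qquad\mathbb E|b_t(p)-b_t(p')|\le C|p-p'|.
\end{equation}
To see the last bound, let $\alpha\in[0,\pi]$ be the angle between $p$ and $p'$. The two arguments differ by $\alpha$, except for a proportion $\alpha/2\pi$ of the values of $t$. So their mean difference is at most $2\alpha$, and $\min(|p|,|p'|)\alpha\le\frac\pi2|p-p'|$.

We have $|\nabla Tv|\le4|j(v)|$ where $|v|\ge\frac12$, and $|\nabla Tv|=2|\nabla v|$ elsewhere. Hence $\|\nabla Tv\|_1\le4\|j(v)\|_1+C\eps E(v)$. Extend $Tv$ by reflection to the $r_0$-neighborhood of $\Omega$, with $r_0=r_0(\Omega)$. Let $\varrho_\sigma$ be a standard mollifier at scale $\sigma=r_0/K$, and set
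\[
\vartheta_t=t+\varrho_\sigma*b_t(Tv),\qquad\kappa_t(x)=\sigma^{-2}\int_{\B(0,\sigma)}\big|b_t(Tv(x+y))-b_t(Tv(x))\big|\,dy .
\]
By \eqref{cut}, $\mathbb E\nabla\vartheta_t=0$, $\kappa_t\le C$ and $\mathbb E\|\kappa_t\|_1\le C\sigma\|\nabla Tv\|_1$. Since $e^{\imath(t+b_t(p))}=p$ when $|p|=1$, we also have
\[
|\nabla\vartheta_t|\le C\kappa_t/\sigma,\qquad|e^{\imath\vartheta_t}-v|\le C\kappa_t+C(1-|v|^2).
\]
Using $\kappa_t^2\le C\kappa_t$, we obtain
\[
\mathbb E\big[\|\nabla\vartheta_t\|_2^2+K^2\|e^{\imath\vartheta_t}-v\|_1\big]\le CK\|j(v)\|_1+CK^2\eps(1+E(v)).
\]
Now apply \eqref{quasi} with $\tilde u=we^{\imath\vartheta_t}$, for which $|\tilde u-u|\le|e^{\imath\vartheta_t}-v|+|u-vw|$ and
\[
F_\xi(\tilde u)=F_\xi(w)+\int_\Omega\big(j(w)+|w|^2\np\xi\big)\cdot\nabla\vartheta_t+\frac12\int_\Omega|w|^2|\nabla\vartheta_t|^2 .
\]
The middle term has average zero. Averaging over $t$ proves the lemma.
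\end{proof}

\subsection{Proof of Theorem \ref{single}}

Let $v=ue^{-\imath\chi}$ be the vortex part of $u$, and $X=E(v)/\La$.

(a) Apply Lemma \ref{surgery} with $w=e^{\imath\chi}$, for which $F_\xi(w)=\frac12\|\nabla\chi\|_2^2$. By \eqref{vpart} and \eqref{sol}, $F_\xi(v)\le CKX+\La^{-3}$. Lemma \ref{sharp} with $\phi=\xi$ and $\eta=0$ gives $F_\xi(v)\ge(cC_1K-C)X-\La^{-2}$. For large $C_1$ we conclude that $X\le2\La^{-2}$, that is, $E(v)\le2/\La$. Since $|v|=|u|$, the claim follows from \eqref{clear}.

(b) Suppose that $u$ has no vortex. Then $\mu=0$ in \eqref{jac1}, and the choice $r=\La^{-18}$ gives
\begin{equation}\label{novortex}
\Big|\int_\Omega\np\phi\cdot j(u)\Big|\le C\La^{-4}\|\nabla\phi\|_3\qquad\text{for }\phi\in W_0^{1,3}(\Omega).
\end{equation}
Hence $F_\xi(u)\ge\frac12\|\nabla\chi\|_2^2-1$ and, by duality, $\|j(v)\|_1\le1$.

Choose $a$ with $|\xi(a)|=\|\xi\|_\infty\geq\La/2$. By \eqref{apriori}, $\operatorname{dist}(a,\partial\Omega)\ge c$. So a conformal map $\Phi$ of $\Omega$ onto the unit disc with $\Phi(a)=0$ is bi-Lipschitz with uniform constants. Let $U=\Phi/\max(|\Phi|,\eps)$ if $\xi(a)>0$, and let $U$ be the conjugate of this map otherwise. Then $E(U)\le\pi\La+C$ and $\|j(U)\|_1\le C$. The field $j(U)$ is $\np$ of a function of $|\Phi|$, so it is orthogonal to gradients. Its curl has the sign of $\xi(a)$, has mass $2\pi$, and is supported in $\B(a,C\eps)$. Therefore
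\[
F_\xi(Ue^{\imath\chi})\le\tfrac12\|\nabla\chi\|_2^2+\pi\La-2\pi\|\xi\|_\infty+C .
\]
Apply Lemma \ref{surgery} to the pair $(v\overline U,Ue^{\imath\chi})$. Here $\|j(v\overline U)\|_1\le C$, and the product $|U|^2u$ differs from $u$ by $O(\eps^2)$ in $L^1$. We obtain $2\pi\|\xi\|_\infty\le\pi\La+CK$, which is false for large $C_1$.\qed

\section{Proof of Theorem \ref{T1}}\label{s4}

It remains to compare $\xi_n$ with $h\psi^s(\cdot,ns)$. Their difference is $\eta_n=\xi[\vec B](\cdot,ns)$.

\begin{lemma}\label{field}
Let $K\le\La$. There are constants $C_2,C_3$ such that $\|\vec B\|_{\Hc}\le C_3K$ if either $2m_sh\le\La-C_2$, or no $u_n$ has a vortex.
\end{lemma}

\begin{proof}
Let $\mathcal J\ge0$ denote the Josephson term in \eqref{LD}. By \eqref{EL},
\[
\G-h^2Q_s(\vec A_*^s)=s\sum_n\Big[F_{\xi_n}(u_n^\circ)+\frac12\|\nabla\eta_n\|_2^2-\frac12\int_\Omega(1-|u_n|^2)|\nabla\xi_n|^2\Big]+\frac12\|\vec B\|_{\Hc}^2+\mathcal J .
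\]
For the competitor with $\vec B=0$ and all $u_n^\circ=1$, the right side is $\mathcal J\le CK^2$. Thus a minimizer satisfies
\begin{equation}\label{global}
s\sum_n\Big[F_{\xi_n}(u_n^\circ)+\frac12\|\nabla\eta_n\|_2^2\Big]+\frac12\|\vec B\|_{\Hc}^2\le CK^2 .
\end{equation}
If there are no vortices, then $F_{\xi_n}(u_n^\circ)\ge-1$ by \eqref{novortex}, and we are done. In the other case, use \eqref{trace} and $s(N+1)\le2L$ to fix $\delta$ with $\delta s\sum_n\|\nabla\eta_n\|_4^2\le\frac14\|\vec B\|_{\Hc}^2$. Apply \eqref{vpart}, and then Lemma \ref{sharp} to the vortex part of $u_n^\circ$ with $\phi=h\psi^s(\cdot,ns)$ and $\eta=\eta_n$. If $C_2$ is large, each bracket in \eqref{global} is at least $-\delta\|\nabla\eta_n\|_4^2-1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Whenever Lemma \ref{field} applies, \eqref{trace} gives
\[
\big|\max_n\|\xi_n\|_\infty-m_sh\big|\le C_4K .
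\]
Take $C=C_1+C_2+2C_4$. In case (i), the lemma applies, and every layer satisfies the hypothesis of Theorem \ref{single}(a). In case (ii), suppose that no $u_n$ has a vortex. Then the lemma applies again, and some layer satisfies the hypothesis of Theorem \ref{single}(b), a contradiction. The formula for $H_{c_1}$ follows by choosing $M=1/\inf_sm_s$.
\end{proof}

\section{Location of the vortices}\label{s5}

In this section we assume \eqref{peng}, so that $K=o(\La)$. We first recall some facts on the double obstacle problem (see \cite{BS,KS}). By the comparison principle, the map $\xi_0(\cdot,z)\mapsto\Psi(\cdot,z)$ is Lipschitz in the uniform norm, and it takes smooth data to continuous functions. As $\xi_0$ is continuous on $\overline D$, so is $\Psi$.

Fix $z$ and drop it from $\xi_0$ and $\Psi$. By convex duality, $\np\zeta_0$ with $\zeta_0=\Psi-\xi_0$ is the unique minimizer in $L^2(\Omega;\R^2)$ of
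\[
I(p)=\frac12\|p\|_2^2+\frac12|\cl p|(\Omega)+\int_\Omega\np\xi_0\cdot p ,
\]
and $\mu_z=\Delta\zeta_0$ is a finite measure supported in $\{|\Psi|=\frac12\}$.

We also use the planar upper bound of \cite[Section 7]{JS} (see also \cite{SS1}). For $p\in L^2(\Omega;\R^2)$ with $\cl p$ a finite measure, there are maps $\tilde u\in H^1$ with $|\tilde u|\le1$, $j(\tilde u)/\La\rightharpoonup p$ in $L^2$, and
\[
\limsup\La^{-2}E(\tilde u)\le\tfrac12\|p\|_2^2+\tfrac12|\cl p|(\Omega).
\]

\begin{proof}[Proof of Theorem \ref{T2}]
Let $ns\to z$ and $(u,\xi)=(u_n^\circ,\xi_n)$. By \eqref{convA} and the compactness of traces, $\xi/\La\to\xi_0$ in $W^{1,3}(\Omega)$, hence uniformly. Set
\[
u^\flat=u/\max(|u|,1-\La^{-3}),\qquad\text{so that}\qquad|u^\flat-u|\le\La^{-3},\quad F_\xi(u^\flat)\le F_\xi(u)+C\La^{-1}.
\]
Let $V$ and $\mu$ be given by Proposition \ref{balls} for $u^\flat$ with $r=\La^{-150}$.

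\emph{Step 1. Convergence in one layer.} By \eqref{quasi} and the upper bound just quoted, $\limsup\La^{-2}F_\xi(u^\flat)\le\min I$. On the other hand,
\[
F_\xi(u^\flat)\ge\frac12(\La-C\ln\La)|\mu|(\Omega)+\frac12\int_{\Omega\setminus V}|j(u^\flat)|^2+\int_\Omega\np\xi\cdot j(u^\flat).
\]
Along a subsequence, $j(u^\flat)/\La\rightharpoonup p$ in $L^2$. The restriction of this field to $\Omega\setminus V$ has the same weak limit, and $\mu/\La\rightharpoonup\cl p$ by \eqref{jac1}. Lower semicontinuity now forces $p=\np\zeta_0$ and
\begin{equation}\label{strict}
\mu/\La\rightharpoonup\mu_z,\qquad|\mu|(\Omega)/\La\to|\mu_z|(\Omega).
\end{equation}
Since $j(u_n)-j(u^\flat)-\nabla\phi_n\to0$ in $L^1$, and every disc of nonzero degree contains a zero, part (i) follows.

For (ii), by compactness it suffices to fix $x_0\in\overline\Omega$ with $|\Psi(x_0)|<\frac12$ and to show that $|u|\to1$ uniformly near $x_0$. Write $\B_t=\B(x_0,t)$. Choose $\varrho,\delta>0$ with $|\Psi|\le\frac12-2\delta$ in $\Omega\cap\B_{4\varrho}$. By \eqref{strict}, $|\mu|(\B_{3\varrho})=o(\La)$.

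\emph{Step 2. Factorization across an annulus.} By \eqref{clear}, the set $\{|u|\le1-\La^{-3}\}$ is covered by $C\La^{20}$ discs of radius $2\eps$. Let $\sigma=\La^{-21}$. For all $\rho\in(\varrho,2\varrho)$ outside a set of measure $O(\La^{-1})$, we therefore have $|u^\flat|=1$ in $\Omega\cap\B_{\rho+3\sigma}\setminus\B_\rho$. By Fubini's theorem and Chebyshev's inequality, we can choose such a $\rho$ for which also
\begin{equation}\label{goodrho}
\int_{\B_{3\varrho}}\Big(1+\Big|\ln\big||y-x_0|-\rho\big|\Big|\Big)d|\mu|(y)\le C_\varrho|\mu|(\B_{3\varrho})=o(\La).
\end{equation}
Take cutoffs $0\le\theta_i\le1$ with $|\nabla\theta_i|\le C/\sigma$. We require $\theta_1=1$ in $\B_\rho$ and $\theta_1=0$ outside $\B_{\rho+\sigma}$, and $\theta_2=0$ in $\B_{\rho+2\sigma}$ and $\theta_2=1$ outside $\B_{\rho+3\sigma}$. The function $f=\cl j(u^\flat)$ vanishes in the annulus, so $f=\theta_1f+\theta_2f$. Let $\zeta_i\in H_0^1$ solve $\Delta\zeta_i=\theta_if$, and put
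\[
p=\np\zeta_1,\qquad q=j(u^\flat)-p .
\]
Then $q-\np\zeta_2$ is a gradient. Testing the equation for $\zeta_1$ gives $\|p\|_2+\|q\|_2\le C\La/\sigma$.

In $O_1=\Omega\cap\B_{\rho+3\sigma}$ we have locally $q=\nabla\varphi$, and we set $(v,w)=(u^\flat e^{-\imath\varphi},e^{\imath\varphi})$. In $O_2=\Omega\setminus\overline{\B_\rho}$ we have locally $p=\nabla\vartheta$, and we set $(v,w)=(e^{\imath\vartheta},u^\flat e^{-\imath\vartheta})$. In $O_1\cap O_2$ we have $|u^\flat|=1$ and $j(u^\flat)=p+q$. So any two of these local pairs differ by a locally constant factor $(c,\bar c)$ with $|c|=1$. As $\Omega$ is simply connected, they can be patched into global maps $v,w\in\UU$ with $vw=u^\flat$. A direct computation in each $O_i$ gives
\[
j(v)=p+(1-|v|^2)q,\qquad j(u^\flat)-j(w)=|w|^2p,\qquad e(u^\flat)\ge e(v)+e(w)+p\cdot q .
\]
For instance, in $O_1$ we have $e(u^\flat)=e(v)+p\cdot q+(1-\frac12|v|^2)|q|^2$ and $e(w)=\frac12|q|^2$.

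It follows that $E(v)\le C\La^{44}$. Since $|v|,|w|\ge|u|$, the bound \eqref{pot} for $u$ shows that $v$ is almost solenoidal and that
\[
F_\xi(u^\flat)\ge F_\xi(w)+E(v)+\int_\Omega\np(\xi+\zeta_2)\cdot p-o(1).
\]
Let $\phi=\theta_1(\xi+\zeta_2)$. Because $\cl p=\theta_1f=\theta_1^2f$, the last integral equals $\int\np\phi\cdot p$. Lemma \ref{surgery} and \eqref{sol} now give
\begin{equation}\label{local}
E(v)+\int_\Omega\np\phi\cdot p\le CKE(v)/\La+o(1).
\end{equation}

\emph{Step 3. The potential felt by the removed vortices.} Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omega$. It satisfies $0\le G(x,y)\le\frac1{2\pi}\ln\frac C{|x-y|}$ and $|\nabla G(x,y)|\le C/|x-y|$. Let $x\in\Omega\cap\B_{\rho+\sigma}$. Then $\zeta_2(x)=-\int G(x,\cdot)\theta_2f$, and $|\nabla\zeta_2(x)|\le C\La^2/\sigma$. The function $G(x,\cdot)\theta_2$ has Lipschitz constant at most $C\sigma^{-2}$, so \eqref{jac1} yields
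\[
\zeta_2(x)=-\int G(x,y)\theta_2(y)\,d\mu(y)+o(1).
\]
On the support of $\theta_2$ we have $|x-y|\ge\frac12(|y-x_0|-\rho)$. By \eqref{goodrho}, the points $y\in\B_{3\varrho}$ thus contribute $o(\La)$. Outside $\B_{3\varrho}$ the functions $G(x,\cdot)$ form an equicontinuous family, so by \eqref{strict} the remaining points contribute $\La\zeta_0(x)+o(\La)$, uniformly in $x$. Hence $\xi+\zeta_2=\La\Psi+o(\La)$ on the support of $\theta_1$, and
\[
\|\phi\|_\infty\le(\tfrac12-\delta)\La,\qquad\|\nabla\phi\|_3\le C\La^{23}.
\]

\emph{Step 4. Conclusion.} Since $\|p-j(v)\|_{3/2}\le\eps^{1/4}$, estimate \eqref{jac2} with $k=24$ gives
\[
\Big|\int_\Omega\np\phi\cdot p\Big|\le(1-\delta)E(v)+o(1).
\]
As $K=o(\La)$, it follows from \eqref{local} that $E(v)\to0$. In $\Omega\cap\B_\varrho$ we have $|v|=|u^\flat|\le|u|+\La^{-3}$. The H\"older bound in \eqref{apriori} then implies, as in \eqref{clear}, that $|u|\to1$ uniformly in $\Omega\cap\B_{\varrho/2}$.
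\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In the variables $p=v-\hat A+h_0\hat a\in L^2(D;\R^2)$ and $\vec Z=\vec A-h_0\vec a\in\mathcal H$,
\[
\mathcal G_{h_0}=\tfrac12\|p-h_0\hat a\|_{L^2(D)}^2+\tfrac12\|\vec Z\|_{\Hc}^2+\tfrac12|\cl(p+\hat Z)|(D).
\]
The minimizer is the value of a proximal map at $(h_0\hat a,0)$, so it is Lipschitz in $h_0$. By \eqref{trace}, $\Psi$ depends continuously on $h_0$ in the uniform norm. For $h_0<\frac1{2m}$, Lemmas \ref{field} and \ref{meissner} give $\vec A_0=h_0\vec A_*$, and so $\Psi=h_0\psi$. This persists at $h_0=\frac1{2m}$. Hence $\Sigma$ lies in the interior of $O$ if $h_0<\frac1{2m}+\delta$ with $\delta$ small, and Theorem \ref{T2}(ii) applies.
\end{proof}

\section{The circular cylinder}\label{s6}

In this section $\Omega=\B(0,R)$ and \eqref{reg} holds. The following facts are proved in the appendix.

\begin{proposition}\label{disc}
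The third component of $\vec A_*^s$ vanishes, and $\hat A_*^s=-\np\psi^s$ on every horizontal section of $\overline D$. The function $\psi$ is $C^1$ and nonnegative in $\overline D$, invariant under $z\mapsto L-z$, and radial and strictly decreasing in $|\hat x|$. Finally, $\partial_3\psi(0,0,z)<0$ for $0\le z<L/2$.
\end{proposition}

By \eqref{reg}, eventually $\La\le s^{-2}$ and $\eps$ is smaller than any fixed power of $s$. Writing $2|\ln s|=\ln\frac1{s^2\La}+\ln\La$, we also find
\begin{equation}\label{scales}
s\ll\ell\ll1,\qquad|\ln s|\ll\La\ell,\qquad\frac R\lambda\ln\frac\ell s=\Big(\frac12+o(1)\Big)\beta\La\ell^2\to\infty .
\end{equation}
Let $\psi_n=\psi^s(\cdot,ns)$, and let $\mathcal F$ be the energy \eqref{LD} with zero applied field. For any configuration $(\{u_n\},h\vec A_*^s+\vec B)$, define $\mathcal R=\G-h^2Q_s(\vec A_*^s)$. Proposition \ref{disc} and \eqref{EL} give
\begin{equation}\label{split}
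\begin{split}
\mathcal R={}&\mathcal F(\{u_n\},\vec B)+hs\sum_n\int_\Omega\np\psi_n\cdot j(u_n)\\
&+s\sum_n\int_\Omega(1-|u_n|^2)\Big(h\np\psi_n\cdot\hat B_n-\frac{h^2}2|\nabla\psi_n|^2\Big).
\end{split}
\end{equation}
Since $\mathcal R=0$ when $u_n\equiv1$ and $\vec B=0$, minimizers satisfy $\mathcal R\le0$. By Lemma \ref{layer} they also satisfy $E(u_n)\le Cs^{-4}$. Thus \eqref{pot} and \eqref{jac1} with $r=s^{30}$ yield
\begin{equation}\label{split2}
0\ge\mathcal R\ge\mathcal F(\{u_n\},\vec B)-2\pi hs\sum_{n,i}d_{n,i}\psi_n(a_{n,i})-Cs^3 .
\end{equation}
In particular, if $\DD=0$ then $\mathcal F\le Cs^3$, and by \eqref{clear}
\begin{equation}\label{Dzero}
\DD=0\quad\Longrightarrow\quad\mathcal R\ge-Cs^3\ \text{ and }\ |u_n|\ge\tfrac12\text{ in }\overline\Omega\text{ for all }n .
\end{equation}

\subsection{The lower bound}

Call $g$ \emph{admissible} if $g\in C^1_c([0,\infty))$, $g(0)=0$ and $|g|\le1$. Fix such a $g$, supported in $[0,Y]$, and fix $\rho\in(0,R)$. Let $n_1=\lceil Y\ell/s\rceil$. On the circle $\Gamma_r=\partial\B(0,r)$, with arclength $t$, define
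\[
\mathcal E_r=s\sum_{n=0}^{n_1}\int_{\Gamma_r}\Big[\frac12|\partial_tu_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\Big]+s\sum_{n=0}^{n_1-1}\int_{\Gamma_r}\frac{|u_{n+1}-u_n|^2}{2\lambda^2s^2}.
\]
The next lemma bounds the energy of the strings that cross the cylinder over $\Gamma_r$, regardless of their number.

\begin{lemma}\label{string}
Let $r\in[\rho,R]$, and let $u_n\in H^1(\Gamma_r;\mathbb C)$ have degree $d_n$ and satisfy $\frac12\le|u_n|\le1$. Then, uniformly in $r$ and in the maps $u_n$,
\[
\mathcal E_r\ge\frac{\pi s}{\lambda\ell}\ln\frac\ell s\,\Big(\sum_{n\le n_1}g'(y_n)d_n-o(1)\sum_{n\le n_1}|d_n|\Big).
\]
\end{lemma}

\begin{proof}
Define $U$ on $\Gamma_r\times[-\frac s2,n_1s]$ by linear interpolation of the $u_n$ in $z$, with $U=u_0$ for $z<0$. Thus $U=\sum_n\varpi_n(z)u_n$, where $\varpi_n\ge0$ and $\int\varpi_n\le s$, with equality for $n<n_1$. Let $\tilde g(z)=g((z+\frac s2)/\ell)$ and
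\[
P=\int\!\!\int_{\Gamma_r}\tilde g'(z)\,(\imath U,\partial_tU)\,dt\,dz .
\]
For $z\in[ns,(n+1)s]$,
\[
(\imath U,\partial_tU)=\sum_k\varpi_k(\imath u_k,\partial_tu_k)+O\big(|u_{n+1}-u_n|(|\partial_tu_n|+|\partial_tu_{n+1}|)\big).
\]
Also $\int_{\Gamma_r}(\imath u_n,\partial_tu_n)=2\pi d_n+O(\int_{\Gamma_r}(1-|u_n|^2)|\partial_tu_n|)$. Since $g'$ is uniformly continuous,
\begin{equation}\label{pair}
P=2\pi\frac s\ell\sum_{n\le n_1}\big(g'(y_n)+o(1)\big)d_n+O\Big(\frac s\ell\,\mathcal E_r\Big).
\end{equation}

Use the coordinates $(t,\lambda(z+\frac s2))/\ell$. In them the cylinder becomes a periodic strip whose period $2\pi r/\ell$ tends to infinity. Let $\tilde E$ be the planar Ginzburg-Landau energy of $U$ in these coordinates, with parameter $\tilde\eps=\frac s\ell\ln\frac\ell s$. By convexity, its gradient part is at most $\lambda\mathcal E_r$. Since $1-|U|^2\le1-|u_n|^2+2|u_{n+1}-u_n|$, its potential part is at most $Cs^2(\tilde\eps\ell)^{-2}\mathcal E_r$. Thus
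\[
\tilde E\le(\lambda+o(1))\mathcal E_r,\qquad|\ln\tilde\eps|=(1+o(1))\ln(\ell/s).
\]
Fix $H>0$ and a Lipschitz function $0\le\theta\le1$ of the periodic variable, supported in an interval of length $H+2$, with $\int\theta=H$. Apply \eqref{jac2}, with parameter $\tilde\eps$ and $q=\infty$, to the product of $\tilde g$ and a translate of $\theta$. The domain is a rectangle of fixed size $(H+2)\times\lambda Y$. Integrating over all translates, we get
\[
H|P|\le(H+2)\frac{2+o(1)}{|\ln\tilde\eps|}\,\tilde E .
\]
As $H$ is arbitrary, $|P|\le(2\lambda+o(1))\mathcal E_r/\ln(\ell/s)$. Together with \eqref{pair} and $\frac s\ell\ln\frac\ell s\to0$, this proves the lemma.
\end{proof}

\begin{proposition}\label{lower}
Consider minimizers with $\DD\ge1$ and $\tau_+:=\max(\tau,0)\to\tau_0<\infty$. Then $\tau_0\ge1$. If $\tau_0=1$, the convergence in Theorem \ref{T3}(iii) holds.
\end{proposition}

\begin{proof}
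\emph{Step 1. Cores and strings.} Let $V_n$ be the union of the discs in layer $n$, and $\DD_n=\sum_i|d_{n,i}|\le Cs^{-4}$. We have $\int_{V_n}|\hat B_n||\nabla u_n|\le C\La|V_n|^{1/4}s^{-2}\le Cs^3$. By Proposition \ref{balls}, the in-plane energy in the sets $V_n$ therefore contributes to $\mathcal F$ at least
\begin{equation}\label{cores}
\pi s\DD(\La-C|\ln s|)-Cs^3 .
\end{equation}

Let $\mathcal S$ be the set of $r\in(\rho,R-\eps)$ such that $\Gamma_r$ meets no disc of any layer. Its complement in $(\rho,R)$ has measure $O(s^{29})$. For $r\in\mathcal S$ we have $|u_n|\ge\frac12$ on $\Gamma_r$, with degree $d_n(r)=\sum_{|a_{n,i}|<r}d_{n,i}$. Hence
\begin{equation}\label{degrees}
\int_{\mathcal S}d_n(r)\,dr=\sum_id_{n,i}\big(R-\max(\rho,|a_{n,i}|)\big)+O(s^{29}\DD_n).
\end{equation}
Let $\mathcal E'_r$ be the analogue of $\mathcal E_r$ at the top face. On these circles we remove $\vec B$ from the in-plane and Josephson terms by the inequality $|p-q|^2\ge(1-\sqrt\ell)|p|^2-\ell^{-1/2}|q|^2$. Only two slabs of thickness $O(\ell)$ are involved. By the trace estimate, the total error is at most $C\sqrt\ell\,\|\vec B\|_{\Hc}^2$, which is absorbed by the magnetic term of $\mathcal F$. So $\mathcal F$ is at least the sum of \eqref{cores} and $(1-\sqrt\ell)\int_{\mathcal S}(\mathcal E_r+\mathcal E'_r)\,dr$.

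Define $b_{n,i}=(1-\psi(a_{n,i},ns)/m)/(\beta\ell)$ if $d_{n,i}>0$, and $b_{n,i}=1/(\beta\ell)$ otherwise. By Lemma \ref{meissner} and $0\le\psi\le m$,
\[
\La|d_{n,i}|-2hd_{n,i}\psi_n(a_{n,i})\ge\beta\La\ell\,|d_{n,i}|\big(b_{n,i}-\tau_+-O(s/\ell)\big).
\]
Insert these bounds, Lemma \ref{string} and \eqref{degrees} into \eqref{split2}, and divide by $\pi s\beta\La\ell\DD$. In view of \eqref{scales}, the result is
\begin{equation}\label{master}
\frac1\DD\sum_{n,i}\Big[|d_{n,i}|\,b_{n,i}+\frac12d_{n,i}\,g'(y_n)\Big(1-\frac{\max(\rho,|a_{n,i}|)}R\Big)\Big]\le\tau_0+o(1).
\end{equation}

\emph{Step 2. Passage to the limit.} By Proposition \ref{disc}, $b_{n,i}\ge cy_n$, and $b_{n,i}\ge y_n-o(1)$ for bounded $y_n$. Moreover, for each $\rho'>0$ we have $b_{n,i}\ge c_{\rho'}/\ell$ if $d_{n,i}<0$ or $|a_{n,i}|\ge\rho'$. Take $g=0$ in \eqref{master}. We see that negative vortices, and vortices with $|a_{n,i}|\ge\rho'$, make up a vanishing proportion of $\DD$. We also see that the probability measures $\DD^{-1}\sum|d_{n,i}|\delta_{y_n}$ are tight. Let $\nu$ be a subsequential limit. Passing to the limit in \eqref{master}, and then letting $\rho\to0$, we obtain
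\begin{equation}\label{limit}
\int\Big(y+\frac12g'(y)\Big)d\nu(y)\le\tau_0\qquad\text{for every admissible }g .
\end{equation}

\emph{Step 3. Calibration.} Choose an admissible $g_0$ with $g_0=2y-y^2$ on $[0,2]$, and with $-1<g_0\le0$ and $g_0'\ge-2$ on $[2,\infty)$. Then $y+\frac12g_0'\ge1$, with equality exactly on $[0,2]$. So \eqref{limit} gives $\tau_0\ge1$.

Suppose $\tau_0=1$. Then $\nu$ is supported in $[0,2]$, and \eqref{limit} is an equality for $g_0$. Let $f\in C^1_c([0,\infty))$ vanish at $0$ and near $1$. Since $|g_0|<1$ away from $y=1$, the functions $g_0\pm tf$ are admissible for small $t$, and so $\int f'd\nu=0$. Hence $\nu$ is a multiple of Lebesgue measure on $[0,1)$ and vanishes on $(1,\infty)$. An atom at $1$ would contradict \eqref{limit}, because $g'(1)$ can be arbitrarily large while $|\int_0^1g'|\le1$. Thus $\nu=\mathbf 1_{[0,1]}dy$, which proves the convergence.
\end{proof}

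\subsection{Construction of the order parameters}

\begin{proposition}\label{upper}
If $\liminf\tau>1$, there are configurations with $\mathcal R\to-\infty$.
\end{proposition}

\begin{proof}
We construct one stack of $k=\lceil\ell/s\rceil$ pancakes on the axis, and one string along the negative $x_1$ axis. Let $H=\lambda sk$ and $b_n=\lambda s(n-k+\frac12)$. Let $\theta$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. On the half-plane $\{\operatorname{Re}w\ge-H\}$ define
\[
U(w)=\min(1,|w|/\eps)\exp\big(\imath\,\theta(|w|/H)\operatorname{Arg}w\big).
\]
This map is Lipschitz, since $\theta=1$ where $\operatorname{Arg}$ jumps. It equals $w/|w|$ for $\eps\le|w|\le2H$, it equals $1$ for $|w|\ge3H$, and $|\nabla U|\le C/|w|$. For $|b|\ge\eps$ and $i=1,2$, it follows that
\begin{equation}\label{line}
\int_\R|\partial_iU(b+\imath x_2)|^2dx_2\le\frac\pi{2|b|}+\frac CH .
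\end{equation}
We take $\vec B=0$ and
\[
u_n(\hat x)=U\big(\max(x_1,b_n)+\imath x_2\big).
\]
Note that $|b_n|\ge\lambda s/2\gg\eps$, and that $u_n\equiv1$ for $n\ge4k$.

In $\{x_1>b_n\}$, the energy of $u_n$ is at most $\pi\La+C$ for $n<k$, and at most $\pi\ln k+C$ for $k\le n<4k$. In $\{x_1<b_n\}$, the map $u_n$ depends only on $x_2$. By \eqref{line}, these regions contribute to $\mathcal F$ at most
\[
(R+3H)\,\frac s2\sum_{n<4k}\Big(\frac\pi{2|b_n|}+\frac CH\Big)\le(R+3H)\Big(\frac\pi{2\lambda}\ln k+C\Big).
\]
The Josephson integrand vanishes for $x_1>3H$. For $n\ne k-1$ we have
\[
|u_{n+1}-u_n|^2\le\lambda s\int_{b_n}^{b_{n+1}}|\partial_1U(b+\imath x_2)|^2db ,
\]
while $|u_k-u_{k-1}|\le\min(2,Cs/|x_2|)$. By \eqref{line}, the Josephson term is therefore also at most $(R+3H)(\frac\pi{2\lambda}\ln k+C)$.

Finally, $\cl j(u_n)=2\eps^{-2}\mathbf 1_{\B(0,\eps)}$ for $n<k$, and $\cl j(u_n)=0$ for $n\ge k$. The last term of \eqref{split} is nonpositive. Using Lemma \ref{meissner} and \eqref{scales}, we conclude that
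\[
\mathcal R\le\pi s\sum_{n<k}\big(\La-2h\psi(0,0,ns)\big)+\frac{\pi R}\lambda\ln k+o(\La\ell^2).
\]
The right side decreases with $h$, so we may assume that $\tau>1$ is constant. Then $\La-2h\psi(0,0,ns)=\beta\La\ell(y_n-\tau+o(1))$ for $n<k$. Hence
\[
\mathcal R\le\pi\beta\La\ell^2\Big(\frac12-\tau+\frac12+o(1)\Big)\to-\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3}: completed}

If $\limsup\tau<1$, Proposition \ref{lower} shows that eventually $\DD=0$, and \eqref{Dzero} gives (i). If $\liminf\tau>1$, Proposition \ref{upper} and \eqref{Dzero} show that eventually $\DD\ge1$, which gives (ii). Statements (i) and (ii) imply \eqref{second}. In the setting of (iii), we have $\DD\ge1$ by \eqref{Dzero}, so Proposition \ref{lower} gives the convergence. The limit has no atoms, and therefore $\DD\to\infty$.\qed

\appendix
\section{Proof of Proposition \ref{disc}}

The functionals $Q_s$ and $Q_0$ and the space $\vec a+\mathcal H$ are invariant under rotations about the axis and under reflection in the plane $x_3=L/2$. They are also invariant under $\vec A\mapsto-S\vec A(S\,\cdot)$, where $S$ is the reflection in any plane containing the axis. By uniqueness, $\vec A_*^s$ and $\vec A_*$ are azimuthal, axisymmetric, and even about $x_3=L/2$. Their horizontal traces are thus divergence-free and tangent to $\partial\Omega$. This gives $\hat A_*^s=-\np\psi^s$ and $\hat A_*=-\np\psi$.

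Let $Y=A_*^2$ be the second component of $\vec A_*$. Then
\begin{equation}\label{psiY}
\psi(\hat x,z)=\int_{|\hat x|}^RY(t,0,z)\,dt .
\end{equation}
By \eqref{EL0}, $-\Delta Y+\mathbf 1_DY=0$ in $\R^3$. So $Y\in W^{2,p}_{loc}$ for all $p<\infty$, and $Y-x_1/2\to0$ at infinity. Since $Y=0$ on $\{x_1=0\}$, the maximum principle gives $Y>0$ in $\{x_1>0\}$.

Fix $z\in[0,L/2)$, and let $D'$ be the reflection of $D$ in the plane $x_3=z$. In the quadrant $\{x_1>0,\ x_3>z\}$, the function $W(x)=Y(\hat x,2z-x_3)-Y(x)$ satisfies
\[
-\Delta W+\mathbf 1_{D'}W=(\mathbf 1_D-\mathbf 1_{D'})Y\ge0 ,
\]
and the right side is not identically zero. Moreover, $W$ vanishes on the boundary of the quadrant and at infinity. By the strong maximum principle and Hopf's lemma, $-2\partial_3Y=\partial_3W>0$ on $\{x_1>0,\ x_3=z\}$. The remaining assertions now follow from \eqref{psiY}.\qed

\end{document}
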